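\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{ques}[theo]{Question}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\def\Ind{{\textup{Ind}}}
\def\Zero{{\textup{Zero}}}
\def\Col{{\textup{Col}}}
\def\vol{{\textup{vol}}}

\begin{document}
\title[Indices of commuting flows]{Poincar\'e-Hopf indices of commuting flows on three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct two commuting, everywhere differentiable vector fields on a three-manifold, one without zeros and the other with a single circle of zeros of nonzero Poincar\'e-Hopf index. They generate an action of $\RR^2$. Thus the common zero problem of Lima and Bonatti has a negative answer for continuous flows in dimension three. We also prove an energy bound for commuting $C^1$ vector fields, which shows that these actions cannot be made $C^1$ by any topological change of coordinates.
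\end{abstract}
\maketitle

\section{Introduction}

By the Poincar\'e-Hopf theorem, a flow on a closed manifold of nonzero Euler characteristic has a fixed point. Lima \cite{Lima} proved in 1964 that on a surface any family of commuting flows then has a common fixed point. His theorem needs no smoothness, and applies to continuous flows.

Closed three-manifolds have Euler characteristic zero, so in dimension three the problem is posed locally. Let $X$ and $Y$ be commuting vector fields on a three-manifold, and let $U$ be a relatively compact open set such that $X$ has no zero on $\partial U$. One asks whether
\begin{equation}
\label{eq0}
\Ind(X,U)\neq 0 \quad\Longrightarrow\quad \Zero(X)\cap \Zero(Y)\cap U\neq\emptyset ,
\end{equation}
where $\Ind(X,U)$ is the total Poincar\'e-Hopf index of $X$ in $U$. The results closest to ours are the following.
\begin{enumerate}
\item Bonatti \cite{Bon} proved \eqref{eq0} for real analytic vector fields. Hirsch \cite{Hirsch} extended it to abelian Lie algebras of such fields.
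\item Bonatti and Santiago \cite{BS} proved \eqref{eq0} for $C^1$ vector fields when the locus $\Col(X,Y)$ where they are collinear lies in a smooth surface.
\item Alvarez, Bonatti and Santiago \cite{ABS} obtained further cases under dynamical hypotheses on $Y$.
\end{enumerate}
The last two papers address the following conjecture.

\begin{conj}[\cite{BS,ABS}]
\label{conj; BS}
The implication \eqref{eq0} holds for all commuting $C^1$ vector fields on a three-manifold.
\end{conj}

Both sides of \eqref{eq0} depend only on the topological conjugacy class of the pair of flows. In view of Lima's theorem, one may therefore ask whether \eqref{eq0} holds for all commuting continuous flows. We show that it does not. It fails even for vector fields which are differentiable at every point and satisfy the geometric hypothesis in (2).

\begin{theo}
\label{t1}
Let $M=(\RR/2\pi\ZZ)\times\RR^2$, with coordinates $(\theta,x,y)$, and put
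\[
A=\{y=0\},\qquad \gamma=\{x=y=0\}.
\]
Given integers $k\neq 0$ and $\ell\geq 2$ and a number $0<\alpha<1/2$, there are vector fields $X$ and $Y$ on $M$ with the following properties.
\begin{enumerate}
\item $X$ and $Y$ are differentiable everywhere, and $[X,Y]=0$ at every point. They are $C^\infty$ outside $A$ and locally $\alpha$-H\"older on $M$. Along $A$ they agree with $x\partial_\theta$ and $\partial_\theta$ respectively up to $O(|y|^\ell)$.
\item Every linear combination $aX+bY$ is uniquely integrable and complete. Their flows form an everywhere differentiable action of $\RR^2$ on $M$.
\item $Y$ has no zero, $\Col(X,Y)=A$ and $\Zero(X)=\gamma$. The index of $X$ in any relatively compact neighbourhood of $\gamma$ equals $k$.
\end{enumerate}
\end{theo}

The three parts are Proposition~\ref{prop; regularity}, Proposition~\ref{prop; action} and Proposition~\ref{prop; index}. On the side $y>0$ the action is a product: $Y$ translates a line, and $X$ is a vector field on an annulus whose orbits form Reeb components. We glue this product to $A$ so that its orbits wind around the $\theta$-circle. The Reeb components produce the index. A small oscillating term in the gluing map makes $X$ converge as one approaches $A$.

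The derivatives of our vector fields are unbounded near $A$, and we do not prove or disprove Conjecture~\ref{conj; BS} itself. Theorem~\ref{t1} shows that ``$C^1$'' cannot be replaced by ``differentiable'', either in the conjecture or in the theorem of \cite{BS}. In particular neither can have a purely topological proof.

One could still try to turn our action into a $C^1$ counterexample by a homeomorphism taking $A$ to a fractal annulus, to which the theorem of \cite{BS} would not apply. Our second result excludes this.

\begin{theo}
\label{t2}
For the vector fields constructed below to prove Theorem~\ref{t1}, no homeomorphism from a neighbourhood of $\gamma$ onto a smooth three-manifold conjugates the local flows of $X$ and $Y$ to those of two $C^1$ vector fields.
\end{theo}

We deduce it from a general estimate for commuting $C^1$ fields, Proposition~\ref{prop; energy}: along an orbit which no transversal meets twice, the component of $X$ in the direction of $Y$ has finite Dirichlet energy over compact sets where $Y\neq0$.

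\begin{rema}
The configuration that we realize is an annulus of periodic orbits, across which the winding number of the normal component of $X$ jumps. It was identified as the shape of a potential counterexample by Bonatti and Santiago \cite{BS}, who then ruled it out in class $C^1$. The decomposition of $X$ into a multiple of $Y$ and a normal part, used in \S\ref{sec; index} and \S\ref{sec; energy}, also comes from their work. The last step of \S\ref{sec; energy} is the classical length-area argument.
\end{rema}

\section{Preliminary}
\label{sec; preliminary}

\subsection{Vector Fields and Flows}
All manifolds are smooth and all vector fields are at least continuous. We write $\Zero(X)$ for the zero set of $X$, and $\Col(X,Y)$ for the set of points where $X$ and $Y$ are linearly dependent. If $X$ and $Y$ are differentiable at a point, their bracket there is $DY\cdot X-DX\cdot Y$.

\begin{defi}
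A vector field is \emph{uniquely integrable} if any two of its integral curves which agree at one time agree wherever both are defined. It is \emph{complete} if every integral curve extends to $\RR$.
\end{defi}

\subsection{The Index}
Let $U$ be a relatively compact open set with $\Zero(X)\cap\partial U=\emptyset$.

\begin{defi}
The index $\Ind(X,U)$ is the sum of the Poincar\'e-Hopf indices in $U$ of a smooth vector field with nondegenerate zeros which is sufficiently $C^0$-close to $X$ on $\overline U$.
\end{defi}

We use the following standard facts from degree theory.
\begin{enumerate}
\item $\Ind(X,U)$ depends only on the germ of $X$ along $\Zero(X)\cap U$. In dimension $n$ we have $\Ind(-X,U)=(-1)^n\Ind(X,U)$.
\item Suppose that $\overline U$ is a topological manifold with boundary $\partial U$, oriented by a continuous frame of the tangent bundle. If $v\colon\overline U\to\RR^n$ gives the components of $X$ in this frame, then $\Ind(X,U)$ is the degree of $v/|v|\colon\partial U\to S^{n-1}$.
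\end{enumerate}

\section{Construction of the commuting flows}
\label{sec; construction}

\subsection{The vector fields}
Let $M^+=\{y>0\}$ and $M^-=\{y<0\}$. Put $m=|k|$, and fix $q>0$ so small that
\[
\frac1q\geq\ell,\qquad \frac1{2+q}\geq\alpha .
\]
We choose three auxiliary functions:
\begin{itemize}
\item[$\bullet$] a smooth function $r\colon\RR\to[2,\infty)$ with $r(t)=t$ for $t\geq3$;
\item[$\bullet$] a decreasing $C^\infty$ diffeomorphism $\lambda\colon\RR\to(0,\infty)$ with $\lambda(t)=t^{-q}$ for $t\geq3$;
\item[$\bullet$] the smooth function $e$ given by $e(y)=\exp(1/y)$ for $y<0$ and $e(y)=0$ for $y\geq0$.
\end{itemize}
On $M^+$ define
\begin{equation}
\label{eq; coordinates}
t=\lambda^{-1}(y),\qquad \varphi=x\,r(t)^2-\theta,\qquad s=x\left(r(t)^2+r(t)\cos m\varphi\right).
\end{equation}
Since $r\geq2$, the map $(\varphi,t,s)\colon M^+\to(\RR/2\pi\ZZ)\times\RR^2$ is a $C^\infty$ diffeomorphism. Its inverse is
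\[
x=\frac{s}{r(t)^2+r(t)\cos m\varphi},\qquad \theta=x\,r(t)^2-\varphi,\qquad y=\lambda(t).
\]
Below, $\partial_\varphi,\partial_t,\partial_s$ refer to this coordinate system, while $\partial_\theta,\partial_x,\partial_y$ refer to the original one.

\begin{defi}
\label{defn; fields}
The vector fields $X$ and $Y$ are given by
\begin{align*}
X&=\frac{\sin m\varphi}{m\,r(t)}\,\partial_\varphi+\cos m\varphi\;\partial_t, & Y&=\partial_s && \text{on } M^+,\\
X&=x\,\partial_\theta+e(y)\,\partial_y, & Y&=\partial_\theta && \text{on } M^-\cup A.
\end{align*}
\end{defi}

On $M^+$ and on $M^-$ these fields are smooth, linearly independent and commuting. On $A$ we have $X=xY$. Hence
\begin{equation}
\label{eq; loci}
\Zero(Y)=\emptyset,\qquad \Col(X,Y)=A,\qquad \Zero(X)=\gamma .
\end{equation}
The next computation describes their behaviour near $A$. We abbreviate $C=\cos m\varphi$ and $S=\sin m\varphi$.

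\begin{lemm}
\label{lemm; formula}
On the part of $M^+$ where $t\geq3$ we have
\begin{align}
Y&=\frac{t}{t+C}\left(\partial_\theta+\frac1{t^2}\,\partial_x\right), \label{eq; Y}\\
X&=xY-\frac{S}{mt}\,\partial_\theta-\frac{2xC}{t}\,\partial_x-\frac{qC}{t^{1+q}}\,\partial_y . \label{eq; X}
\end{align}
\end{lemm}

\begin{proof}
Put $R=t^2+tC$, so that $x=s/R$, $\theta=xt^2-\varphi$ and $y=t^{-q}$. The field $Y$ annihilates $\varphi$ and $t$. Therefore $Y(x)=1/R$, $Y(\theta)=t^2/R$ and $Y(y)=0$, which is \eqref{eq; Y}.

Let $V=X-xY$. By Definition~\ref{defn; fields},
\[
V(\varphi)=\frac{S}{mt},\qquad V(t)=C,\qquad V(s)=-x .
\]
It follows that $V(C)=-S^2/t$ and $V(R)=2tC+C^2-S^2$. Using $1-S^2=C^2$ we get
\[
V(x)=\frac{V(s)-xV(R)}{R}=-x\,\frac{2tC+2C^2}{t(t+C)}=-\frac{2xC}{t}.
\]
Consequently
\[
V(\theta)=t^2V(x)+2xtC-V(\varphi)=-\frac{S}{mt}.
\]
Finally $V(y)=-qt^{-1-q}C$. This proves \eqref{eq; X}.
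\end{proof}

\begin{rema}
The term $r\cos m\varphi$ in \eqref{eq; coordinates} is needed. With $s=xt^2$ one finds $X(\theta)=-S/(mt)$, so $X$ would vanish on all of $A$. Adding the term changes $Y$ by $O(1/t)$, but changes the limit of $X$ from $0$ to $x\partial_\theta$.
\end{rema}

\subsection{Regularity}
Consider the smooth vector fields $X_0=x\partial_\theta+e(y)\partial_y$ and $Y_0=\partial_\theta$ on $M$. They commute, and they coincide with $X$ and $Y$ where $y\leq0$.

\begin{prop}
\label{prop; regularity}
The fields $X$ and $Y$ satisfy part (1) of Theorem~\ref{t1}.
\end{prop}

\begin{proof}
Only points of $A$ need attention. We fix $x_0>0$ and work in the region $|x|\leq x_0$, $y\leq 3^{-q}$. Implied constants depend only on $x_0$, $m$ and $q$.

Let $f$ be a component of $X-X_0$ or $Y-Y_0$ in the frame $\partial_\theta,\partial_x,\partial_y$. It vanishes for $y\leq0$. For $y>0$, Lemma~\ref{lemm; formula} shows that $f=F(x,\varphi,t)$, where $F$ and its three first partial derivatives are $O(1/t)$. In the coordinates $(\theta,x,y)$ we have $t=y^{-1/q}$ and $\varphi=xt^2-\theta$, so $|\nabla t|=O(t^{1+q})$ and $|\nabla\varphi|=O(t^{2+q})$. Thus
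\begin{equation}
\label{eq; bounds}
f=O(t^{-1})=O(y^{1/q}),\qquad |\nabla f|=O(t^{1+q}).
\end{equation}
As $1/q\geq\ell\geq2$, the first estimate gives the stated order of contact along $A$. It also shows that $f$ is differentiable at each point of $A$, with $f=0$ and $df=0$ there. Hence $X$ and $Y$ are differentiable on $A$, and $[X,Y]=[X_0,Y_0]=0$ on $A$.

It remains to prove the H\"older estimate. Put $\beta=1/(2+q)$. Take two points $p,p'$ at distance $d>0$, with $y(p')\leq y(p)$. We may assume $y(p)>0$, and we write $t=t(p)$. If $d\geq t^{-2-q}$, then \eqref{eq; bounds} gives
\[
|f(p)-f(p')|=O(t^{-1})=O(d^\beta).
\]
If $d<t^{-2-q}$, then $d<y(p)/9$. On a shortest segment from $p$ to $p'$ the coordinate $y$ lies between $8y(p)/9$ and $y(p)$, so $|\nabla f|=O(t^{1+q})$ along it. Therefore
\[
|f(p)-f(p')|=O(t^{1+q}d)=O\left(d^{\,1-\frac{1+q}{2+q}}\right)=O(d^\beta).
\]
Since $\beta\geq\alpha$, the proof is complete.
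\end{proof}

\subsection{The action of $\RR^2$}

\begin{prop}
\label{prop; action}
The fields $X$ and $Y$ satisfy part (2) of Theorem~\ref{t1}.
\end{prop}

\begin{proof}
The field $aX+bY$ restricts to a smooth complete vector field on each of $M^+$, $M^-$ and $A$. On $M^+$ this holds because its components in the coordinates $(\varphi,t,s)$ are bounded. On $M^-$ it holds because $x$ is constant along orbits and $e$ is smooth and bounded, with $e(0)=0$. On $A$ the field is $(ax+b)\partial_\theta$.

An integral curve through a point of $M^+$ agrees, as long as it stays in $M^+$, with the complete integral curve of the restricted field. So it never leaves $M^+$. The same applies to $M^-$, and hence an integral curve through a point of $A$ stays in $A$. This proves unique integrability and completeness.

Let $\Phi_{(a,b)}$ be the time one map of $aX+bY$. These maps form a smooth action of $\RR^2$ on each of the three invariant pieces. We compare this action with the smooth map
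\[
\Phi^0_{(a,b)}(\theta,x,y)=(\theta+ax+b,\,x,\,y).
\]
Let $a,b,x$ range in a bounded set, and start from a point of $M^+$ with $t=t_0$ large. During one unit of time $t$ changes by at most $|a|$. Lemma~\ref{lemm; formula} gives $\dot x=O((1+|x|)/t_0)$, so $x$ changes by $O(1/t_0)$. The same lemma then gives $\dot\theta=ax+b+O(1/t_0)$ and $\dot y=O(1/t_0)$. Therefore
\[
\Phi_{(a,b)}(\theta,x,y)=\Phi^0_{(a,b)}(\theta,x,y)+O(|y|^{1/q}),
\]
locally uniformly in $(a,b,\theta,x)$. This estimate also holds for $y\leq0$, since $e$ is flat at $0$. As $1/q\geq2$, the map $\Phi\colon\RR^2\times M\to M$ is differentiable at every point of $\RR^2\times A$. It is smooth elsewhere.
\end{proof}

\section{The index along the circle of zeros}
\label{sec; index}

Fix $T>3$, put $\epsilon=T^{-q}$, and consider the solid torus
\[
U=\{|x|<1,\ |y|<\epsilon\}.
\]
By \eqref{eq; loci} it contains all the zeros of $X$.

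\begin{prop}
\label{prop; index}
We have $|\Ind(X,U)|=m$.
\end{prop}

\begin{proof}
The $\partial_\theta$-component of $Y$ is positive on $\overline U$, so $(Y,\partial_x,\partial_y)$ is a continuous frame there. Write
\[
X=\mu Y+n_1\partial_x+n_2\partial_y .
\]
For $y\leq0$ we have $(\mu,n_1,n_2)=(x,0,e(y))$. For $y>0$, equation \eqref{eq; Y} gives $\partial_\theta=(1+C/t)Y-t^{-2}\partial_x$. Substituting in \eqref{eq; X} we obtain
\begin{equation}
\label{eq; components}
\mu=x-\frac{S(t+C)}{mt^2},\qquad n_1=\frac{S}{mt^3}-\frac{2xC}{t},\qquad n_2=-\frac{qC}{t^{1+q}} .
\end{equation}

The pair $(n_1,n_2)$ is nonzero on the faces $y=\pm\epsilon$ of $\partial U$. On the faces $x=\pm1$ the function $\mu$ has the sign of $x$, because $|\mu-x|\leq4/9$. So the linear homotopy from $\mu$ to $x$ creates no zero on $\partial U$. Thus $\Ind(X,U)$ is the degree of
\[
G=\frac{(x,n_1,n_2)}{|(x,n_1,n_2)|}\colon\partial U\longrightarrow S^2 .
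\]

We count the preimages of $(0,0,-1)$. They satisfy $x=0$, so they lie on the faces $y=\pm\epsilon$. There are none on $y=-\epsilon$, where $n_2>0$. On $y=\epsilon$ and $x=0$ we have $\varphi=-\theta$, and by \eqref{eq; components} the conditions are $S=0$ and $C=1$. This gives the $m$ points
\[
(\theta,x,y)=(2\pi j/m,\,0,\,\epsilon),\qquad 0\leq j<m .
\]
The map $G$ is smooth near these points. Use $(\theta,x)$ as coordinates on the face $y=\epsilon$, and the first two components as coordinates on $S^2$. At each of the $m$ points the Jacobian of $G$ is a positive multiple of
\[
\frac{\partial(x,n_1)}{\partial(\theta,x)}=-\frac{\partial n_1}{\partial\theta}=\frac1{T^3}.
\]
So all $m$ preimages are regular and have the same sign, and $\deg G=\pm m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
If $\Ind(X,U)=k$, the theorem follows from \eqref{eq; loci} and Propositions~\ref{prop; regularity}, \ref{prop; action} and \ref{prop; index}. Otherwise $\Ind(X,U)=-k$. We then replace $X$ by $-X$, which changes the sign of the index, and push both fields forward by the reflection $x\mapsto-x$. The reflection preserves the index and restores the leading term $x\partial_\theta$.
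\end{proof}

The conclusion can be stated without vector fields, and it extends to higher dimensions.

\begin{coro}
\label{coro; flows}
For every $n\geq3$ there are two commuting continuous flows $\phi$ and $\psi$ on $S^1\times\RR^{n-1}$ with the following properties. The flow $\psi$ has no rest point, and the rest points of $\phi$ form a circle. For all small $u>0$, this circle is an isolated set of fixed points of $\phi_u$ with nonzero fixed point index.
\end{coro}

\begin{proof}
Let $n=3$, and take the flows of the fields in Definition~\ref{defn; fields}. The flow of $X$ has no periodic point in $M^+$. Indeed, where $S\neq0$ the coordinate $\varphi$ moves strictly monotonically between two consecutive zeros of $\sin m\varphi$, and where $S=0$ the coordinate $t$ moves with speed $\pm1$. In $M^-$ the coordinate $y$ is strictly increasing, and on $A$ the map $\phi_u$ rotates $\theta$ by $ux$. So for $0<u<2\pi$ the fixed set of $\phi_u$ in $\overline U$ is $\gamma$.

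As $u\to0$, the displacement $(\mathrm{id}-\phi_u)/u$ tends to $-X$ uniformly on $\overline U$. Hence the fixed point index is $\Ind(-X,U)\neq0$ for small $u>0$.

For $n>3$, take the product with $\RR^{n-3}$, on which $\phi_u$ acts by $z\mapsto\exp(-u)z$ and $\psi$ acts trivially. The fixed point index is multiplicative, and the new factor has index one.
\end{proof}

\section{An energy bound for commuting $C^1$ vector fields}
\label{sec; energy}

Let $X'$ and $Y'$ be commuting $C^1$ vector fields on an oriented Riemannian three-manifold. Where $Y'\neq0$ we put
\[
\mu=\frac{\langle X',Y'\rangle}{|Y'|^2},\qquad N=X'-\mu Y'.
\]
The cross product $Z=X'\times Y'$ is a $C^1$ vector field with $|Z|=|N|\,|Y'|$. It vanishes exactly on $\Col(X',Y')$, and it is transverse to the two-dimensional orbits.

\begin{prop}
\label{prop; energy}
Let $K$ be a compact set on which $Y'$ does not vanish. Let $D\subset\RR^2$ be open, and let $\iota\colon D\to K$ be an injective $C^1$ map with
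\[
\partial\iota/\partial t=X'\circ\iota,\qquad \partial\iota/\partial s=Y'\circ\iota .
\]
Suppose that no integral curve of $Z$ meets $\iota(D)$ at two different times. Then
\[
\int_D|\nabla(\mu\circ\iota)|^2\,dt\,ds<\infty .
\]
\end{prop}

\begin{proof}
We first bound the derivatives of $\mu$ along the orbit. For the Levi-Civita connection, commutation gives
\[
\nabla_{Y'}X'=\nabla_{X'}Y'=\nabla_NY'+\mu\nabla_{Y'}Y'.
\]
Differentiating $\langle X',Y'\rangle=\mu|Y'|^2$ along $Y'$, we get
\[
|Y'|^2\,Y'(\mu)=\langle\nabla_NY',Y'\rangle+\langle N,\nabla_{Y'}Y'\rangle .
\]
Thus $Y'(\mu)=O(|N|)$ on $K$. Since $\mu$ is $C^1$, also $X'(\mu)=N(\mu)+\mu Y'(\mu)=O(|N|)$. It therefore suffices to prove that $|Z\circ\iota|^2$ is integrable on $D$.

Let $Z_u$ be the local flow of $Z$. Choose $\eta>0$ such that for $|u|\leq\eta$ the map $Z_u$ is defined on $K$ and has Jacobian at least $1/2$ there. The $C^1$ map
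\[
\Psi\colon D\times(-\eta,\eta)\longrightarrow K_\eta:=\bigcup_{|u|\leq\eta}Z_u(K),\qquad \Psi(t,s,u)=Z_u(\iota(t,s)),
\]
is injective by hypothesis. Its partial derivatives are the images of $X'$, $Y'$ and $Z$ under $DZ_u$. Since $\vol(X',Y',Z)=|Z|^2$, its Jacobian is at least $|Z\circ\iota|^2/2$. The set $K_\eta$ is compact, so the change of variables formula gives
\[
\eta\int_D|Z\circ\iota|^2\,dt\,ds\leq\vol(K_\eta)<\infty . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
The assertion is unaffected by the sign change and reflection in the proof of Theorem~\ref{t1}, so we use the fields of Definition~\ref{defn; fields}. Suppose that $h$ is such a homeomorphism, defined on an open neighbourhood $W$ of $\gamma$. Let $X'$ and $Y'$ be the resulting $C^1$ fields on $h(W)$, and fix a Riemannian metric there. For a subset $B\subset M$ we write $h(B)$ for $h(B\cap W)$.

The fields $X'$ and $Y'$ commute because their flows do. A combination $aX'+bY'$ vanishes exactly at the rest points of its flow. Hence $Y'$ has no zero, $\Col(X',Y')=h(A)$, and
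\begin{equation}
\label{eq; boundaryvalue}
\mu\circ h=x\quad\text{on } A\cap W .
\end{equation}

Consider the following subsets of $M^+$:
\[
L_0=\{\varphi=0\},\qquad L_1=\{\varphi=\pi/m\},\qquad \Omega=\{0<\varphi<\pi/m\}.
\]
The boundary of $\Omega$ in $M^+$ consists of the two orbits $L_0$ and $L_1$. Completing $(X,Y)$ by a vector pointing into $\Omega$ gives the frames
\[
(\partial_t,\partial_s,\partial_\varphi)\ \text{ on } L_0,\qquad(-\partial_t,\partial_s,-\partial_\varphi)\ \text{ on } L_1,
\]
which have the same orientation. So the orientations that the action induces on $L_0$ and $L_1$ are, up to one common sign, the boundary orientations of $\Omega$. This property is preserved by the conjugacy $h$.

We may therefore orient $h(W)$ so that $Z=X'\times Y'$ points into $h(\Omega)$ along both $C^1$ surfaces $h(L_0)$ and $h(L_1)$. An integral curve of $Z$ in $h(M^+)$ cannot reach $h(A)$, where $Z$ vanishes. Once it enters $h(\Omega)$ it stays there, so it meets $h(L_0)$ at most once.

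Choose $\delta>0$ and $T>3$ such that $W$ contains $K_0=\{|x|\leq\delta,\ 0\leq y\leq T^{-q}\}$, and put $K=h(K_0)$. On $L_0$ we have $x=s/(t^2+t)$ for $t\geq3$. Let
\[
D=\{(t,s)\mid t>T,\ |s|<\delta(t^2+t)\},
\]
and let $\iota(t,s)$ be the image under $h$ of the point with coordinates $(\varphi,t,s)=(0,t,s)$. Since $X=\partial_t$ and $Y=\partial_s$ on $L_0$, the map $\iota$ satisfies the hypotheses of Proposition~\ref{prop; energy}. Thus $g=\mu\circ\iota$ has finite energy on $D$.

On the other hand, by \eqref{eq; boundaryvalue} and the uniform continuity of $\mu\circ h$ on $K_0$,
\[
g(t,s)-\frac{s}{t^2+t}\longrightarrow0\qquad\text{as } t\to\infty,\ \text{uniformly on } D .
\]
For large $\rho$, let $c_\rho\subset D$ be the arc of the circle $t^2+s^2=\rho^2$ in the first quadrant on which $s/(t^2+t)$ increases from $0$ to $\delta/2$. The minimum of $t$ on $c_\rho$ tends to infinity with $\rho$. So for large $\rho$ the values of $g$ at the two ends of $c_\rho$ differ by at least $\delta/4$. The arc has length less than $2\rho$, and the Cauchy-Schwarz inequality gives
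\[
\int_{c_\rho}|\nabla g|^2\geq\frac{\delta^2}{32\rho}.
\]
Integrating in $\rho$ shows that $g$ has infinite energy on $D$, a contradiction.
\end{proof}

Our construction reaches every H\"older exponent below $1/2$. We do not know what happens above it.

\begin{ques}
Does \eqref{eq0} hold for uniquely integrable vector fields of class $C^\alpha$ with commuting flows, when $\alpha>1/2$?
\end{ques}

\end{document}
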